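\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\LARGE \textbf{On Bondy's Degree-Sum Conjecture \\ via Cycles and Paths of $G-C$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fC}{\overrightarrow{C}}
\newcommand{\bC}{\overleftarrow{C}}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a longest cycle in a $k$-connected graph $G$ of order $n$ in which any $k+1$ independent vertices have degree sum at least $n+k(k-1)$. Two sharp results are proved, with no restriction on $n$: (1) for every $k\geq3$, the graph $G-C$ has no cycle of length at least $k$, and (2) for $k=4$, the graph $G-C$ has no path on four vertices. The first settles the cycle version of Bondy's 1980 conjecture, posed by Nikoghosyan. The second settles the first open case of Bondy's conjecture itself.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The order of a graph $G$ is denoted by $n$ and its minimum degree by $\delta$. We write $\sigma_k$ for the least degree sum of $k$ independent vertices, with $\sigma_k=+\infty$ if there are no such vertices. The length $|Q|$ of a path or a cycle $Q$ is its number of edges. For $C$ a longest cycle of $G$, let $\overline{p}$ and $\overline{c}$ be the lengths of a longest path and of a longest cycle in $G-C$. In the definition of $\overline{c}$, a vertex and an edge count as cycles of lengths 1 and 2.

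Nikoghosyan [6] proved that $|C|\geq(\overline{p}+2)(\delta-\overline{p})$ and $|C|\geq(\overline{c}+1)(\delta-\overline{c}+1)$. The main question behind bounds of this kind is how much a longest cycle can miss when the degrees and the connectivity are large. Bondy [2] proposed the following answer in 1980.\\

\noindent\textbf{Conjecture A}. If $C$ is a longest cycle of a $k$-connected graph with $\sigma_{k+1}\geq n+k(k-1)$, then $G-C$ has no path on $k$ vertices.\\

This was proved for $k=1$ by Ore [9], for $k=2$ by Bondy [2] and for $k=3$ by Zou [10]. Fraisse [3] showed that the hypothesis yields a cycle meeting all paths on $k$ vertices, but that cycle need not be longest. The analogue for cycles of $G-C$ was posed by Nikoghosyan [8, Conjecture 5].\\

\noindent\textbf{Conjecture B}. If $C$ is a longest cycle of a $k$-connected graph with $\sigma_{k+1}\geq n+k(k-1)$, then $\overline{c}\leq k-1$.\\

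For general $k$, both statements were known under the stronger hypothesis $(k+1)\delta\geq n+k(k-1)$. In that form, Conjecture B was proved by Nikoghosyan [7], and Conjecture A by Ma, Ning and Zhao [5] for large $n$ and by Hu and Liu [4] for all $n$. There it suffices to find one vertex of small degree in $G-C$. The degree-sum hypothesis allows such vertices, and we have to find $k$ further vertices on $C$ itself.

In this paper we prove Conjecture B for every $k$ (the cases $k\leq2$ coincide with those of Conjecture A), and Conjecture A for $k=4$.\\

\noindent\textbf{Theorem 1}. Let $k\geq3$. If $C$ is a longest cycle of a $k$-connected graph with $\sigma_{k+1}\geq n+k(k-1)$, then $\overline{c}\leq k-1$.\\

\noindent\textbf{Theorem 2}. If $C$ is a longest cycle of a 4-connected graph with $\sigma_5\geq n+12$, then $\overline{p}\leq2$.\\

Conjecture A for $k\geq5$ is not proved here. Both theorems follow from a lower bound for the circumference.\\

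\noindent\textbf{Theorem 3}. Let $C$ be a longest cycle of a $k$-connected graph, $k\geq3$. Suppose that $\overline{c}\geq k$, or that $k=4$ and $\overline{p}\geq3$. Then there is an independent set $X$, consisting of $k$ vertices of $C$ and one vertex of $G-C$, such that no two vertices of $X$ have a common neighbor in $G-C$ and
$$
|C|\geq\sum_{x\in X}|N(x)\cap V(C)|-k(k-1).
$$

Three examples, in which $+$ denotes the join, show that no part of Theorems 1 and 2 can be improved. The graph $(k+1)K_r+K_k$ with $r\geq k$ is $k$-connected and has $\sigma_{k+1}=n+k(k-1)-1$ and $G-C=K_r$. The graph $kK_k+K_{k-1}$ is $(k-1)$-connected and has $\sigma_{k+1}=+\infty$ and $G-C=K_k$. The graph $(k+2)K_{k-1}+K_{k+1}$ satisfies the hypothesis and has $G-C=K_{k-1}$.

Lemmas 1--3 below adapt the classical crossing argument and the insertible vertices of Ainouche [1]. The averaging over a path or a cycle of $G-C$ follows the idea of [6, Lemma 1]. The difficulty is that two vertices of a cycle in $G-C$ may be joined only by paths covering about half of that cycle, so a single crossing gains too little. The new steps are a double crossing which works for all three pairings of four attachments (Lemma 4), and the counts in Lemmas 5 and 6.

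\section{Terminology}

We write $E$ for $E(G)$, $N(x)$ for the set of neighbors of $x$, and $\nu(Q)$ for the number of vertices of a path $Q$. The cycle $C$ has a fixed orientation, and $x^+$ is the successor of $x$ on it. The path from $x$ to $y$ along this orientation is $x\fC y$, and the same path traversed backwards is $y\bC x$; both are trivial if $x=y$. The vertex set of $x\fC y$ is $C[x,y]$. We obtain $C(x,y]$, $C[x,y)$ and $C(x,y)$ from it by deleting $x$, $y$, or both.

\section{Special definitions}

From here on, $C$ is a longest cycle of a $k$-connected graph $G$ with $k\geq3$. Further, $M$ is a path or a cycle in $G-C$ with at least $k$ vertices, $H$ is the component of $G-C$ containing $M$, and $T$ is a nonempty subset of $V(M)$.\\

\noindent\textbf{Definition 1} $\{R_i;\ q_i;\ x_i\}$. Since $|C|\geq\delta+1>k$, Menger's theorem gives disjoint paths $R_1,\dots,R_k$ from $M$ to $C$, where $R_i$ meets $M$ only in its end $q_i$ and meets $C$ only in its end $x_i$. We number them so that $x_1,\dots,x_k$ occur on $C$ in this order, and put $x_{k+1}=x_1$. The numbers $1,\dots,k$ are called \emph{labels}.\\

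\noindent\textbf{Definition 2} $\{$link; $\widehat{Q}\}$. For $i\neq j$, an $(i,j)$-\emph{link} is a path $Q$ in $M$ with ends $q_i$ and $q_j$. Put $\widehat{Q}=R_i\cup Q\cup R_j$. This is a path from $x_i$ to $x_j$ with at least $\nu(Q)$ inner vertices, all in $H$. If $Q_1,Q_2$ are disjoint links, then $\widehat{Q}_1,\widehat{Q}_2$ are disjoint.\\

\noindent\textbf{Definition 3} $\{t_i;\ e(y);\ Z_i;\ S_i\}$. Let $t_i$ be the last vertex $t$ of $C(x_i,x_{i+1}]$ such that every $y\in C(x_i,t)$ is adjacent to both ends of some edge of $t\fC x_i$. It exists, as $t=x_i^+$ qualifies. For each $y\in C(x_i,t_i)$ fix such an edge $e(y)$ of $t_i\fC x_i$. Put
$$
Z_i=C(x_i,t_i],\qquad S_i=C(t_i,x_{i+1}].
$$

\noindent\textbf{Definition 4} $\{u_i;\ f;\ \mu\}$. Lemma 2(a) will show that $t_i\neq x_{i+1}$. As $t_i^+$ does not qualify in Definition 3, we can fix $u_i\in Z_i$ which is not adjacent to both ends of any edge of $t_i^+\fC x_i$. For $w\in V(C)$ put
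$$
f(w)=|N(w)\cap\{u_1,\dots,u_k\}|,\qquad \mu(w)=|N(w)\cap T|/|T|.
$$

These definitions are invariant under a cyclic shift of the labels. It is therefore enough to study $S=S_k$, ordered from $t_k^+$ to $x_1$. Note that no $u_i$ is adjacent to two consecutive vertices of $S$.\\

\noindent\textbf{Definition 5} $\{F(w)$; mark$\}$. For $w\in S$, let $F(w)$ be the set of labels $i$ such that $w$ has a neighbor in $Z_i$. We call $w$ a \emph{mark} if $F(w)\neq\emptyset$. In particular, $t_k^+$ is a mark.\\

\noindent\textbf{Definition 6} $\{$scheme; $g_m$; $\eta_m$; excess$\}$. A \emph{scheme} is a nonempty sequence $w_1,\dots,w_p$ of distinct vertices of $S$, listed in their order on $S$, which includes every $w\in S$ with $f(w)>0$. For $m<p$, the pair $w_m,w_{m+1}$ is a \emph{junction}. Its \emph{gap} and its \emph{net gap} are
$$
g_m=|C(w_m,w_{m+1})|,\qquad \eta_m=g_m-\sum_{w\in C[w_m,w_{m+1})}\mu(w).
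$$
The \emph{excess} of the scheme is $\sum_{m=1}^p(f(w_m)-1)-\sum_{m=1}^{p-1}\eta_m$.

\section{Preliminaries}

\textbf{Lemma 1}. Let $I$ be a set of labels, let $z_i\in Z_i$ for $i\in I$, and put $Y=\bigcup_{i\in I}C(x_i,z_i)$. Let $D$ be a cycle which avoids $Y$ and contains $e(y)$ for all $y\in Y$. Suppose that $e(y)\neq e(y')$ whenever $y,y'\in Y$ lie in different sets $Z_i$. Then $|D|+|Y|\leq|C|$.\\

\noindent\textbf{Lemma 2}. Let $i\neq j$ be labels.

(a) No vertex of $Z_i$ has a neighbor in $H$. In particular, $t_i\neq x_{i+1}$.

(b) Let $z\in Z_i$ and $z'\in Z_j$. Let $w$ precede $w'$ on $z'\fC x_i$, with $zw,z'w'\in E$. Then $|C(w,w')|\geq\nu(Q)$ for every $(i,j)$-link $Q$. In particular, this inequality holds if $w$ precedes $w'$ on $S$, $i\in F(w)$, $j\in F(w')$ and $i<j$.

(c) A vertex of $Z_i$ and a vertex of $Z_j$ are nonadjacent and have no common neighbor in $G-C$. If $y\in C(x_i,t_i)$ and $y'\in C(x_j,t_j)$, then $e(y)$ has no end in $Z_j$ and $e(y)\neq e(y')$.\\

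\noindent\textbf{Lemma 3}. Let $w$ precede $w'$ on $S$, and let $Q$ be a path in $M$, possibly trivial, starting at a neighbor of $w$. If $Q$ ends at a neighbor of $w'$, or at $q_i$ for some $i\in F(w')$, then $|C(w,w')|\geq\nu(Q)$.\\

\noindent\textbf{Lemma 4}. Let $v_1,v_1',v_2,v_2'$ be marks occurring in this order on $S$, with no mark in $C(v_1,v_1')\cup C(v_2,v_2')$. Let $a<b<c<d$ be labels such that $b,c\in F(v_1)\cap F(v_2')$ and
$$
F(v_1')\cap\{a,b,c,d\}=\{a\},\qquad F(v_2)\cap\{a,b,c,d\}=\{d\}.
$$
If $Q_1,Q_2$ are disjoint links whose four ends are $q_a,q_b,q_c,q_d$, paired in any way, then
$$
|C(v_1,v_1')|+|C(v_2,v_2')|\geq\nu(Q_1)+\nu(Q_2).
$$

\noindent\textbf{Lemma 5}. If $M$ is a cycle and $T=V(M)$, then the scheme formed by all marks has excess at most $k-1$.\\

\noindent\textbf{Lemma 6}. Let $k=4$, let $M$ be a path on four vertices, and let $T$ consist of its two ends. If some $w\in S$ has $f(w)>0$, then the scheme formed by all such vertices has excess at most 3.

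\section{Proofs}

\textbf{Proof of Lemma 1}. For each $i\in I$, cut $C(x_i,z_i)$ into subpaths as follows. Let $y$ be the first vertex not yet used, and let $y'$ be the last vertex of $C(x_i,z_i)$ with $e(y')=e(y)$. Assign the path $y\fC y'$ to the edge $e(y)$, and continue after $y'$. Different subpaths are assigned to different edges of $D$. Replacing each of these edges by a detour through its subpath, we get a cycle of length $|D|+|Y|$. \quad $\Delta$\\

\noindent\textbf{Proof of Lemma 2}. (a) If $z\in Z_i$ has a neighbor in $H$, close $z\fC x_i$ to a cycle $D$ through $H$. Then $|D|+|C(x_i,z)|>|C|$, contrary to Lemma 1. Since $x_{i+1}$ has a neighbor in $H$, we have $x_{i+1}\notin Z_i$.

(b) Fix $Q$, and call $(z,z',w,w')$ \emph{bad} if it satisfies the hypothesis and $|C(w,w')|<\nu(Q)$. Here the roles of $i$ and $j$ may be interchanged. If $zz'\in E$, then $(z,z',z',(z')^+)$ is bad.

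Suppose that a bad quadruple exists. Choose one for which $Y=C(x_i,z)\cup C(x_j,z')$ is smallest, and let
$$
D=x_i\widehat{Q}x_j\bC z\,w\bC z'\,w'\fC x_i.
$$
Then $|D|+|Y|>|C|$, so it remains to check the hypothesis of Lemma 1. The cycle $D$ contains all edges of $C$ outside $x_i\fC z$, $x_j\fC z'$ and $w\fC w'$.

Let $y\in C(x_i,z)$. By definition, $e(y)$ is not on $x_i\fC z$. If it is on $x_j\fC z'$, then $y$ has a neighbor in $C(x_j,z']$. If it is on $w\fC w'$, then $y$ has a neighbor in $C[w,w')$. In both cases we get a bad quadruple with a smaller set $Y$. So $e(y)\in E(D)$. Likewise, a vertex $y'\in C(x_j,z')$ has no neighbor in $C(x_i,z]$ or in $C(w,w']$, and hence $e(y')\in E(D)$.

Finally, suppose that $e(y)=e(y')=vv^+$. This edge lies on $z'\fC x_i$ or on $z\fC x_j$. Accordingly, $(y,y',v,v^+)$ or $(y',y,v,v^+)$ is bad, again with a smaller set $Y$. Thus Lemma 1 applies and gives a contradiction. The last assertion of (b) holds because $S\subseteq C[z',x_i]$ when $i<j$.

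(c) By (b), there is no edge between $Z_i$ and $Z_j$. Hence $e(y)$ has no end in $Z_j$, and $e(y')$ has no end in $Z_i$. If $e(y)=e(y')$, this edge lies on $t_j\fC x_i$ or on $t_i\fC x_j$, contrary to (b). If $z\in Z_i$ and $z'\in Z_j$ have a common neighbor $v$ in $G-C$, then $v\notin V(H)$ by (a). For any $(i,j)$-link $Q$, the cycle $x_i\widehat{Q}x_j\bC z\,v\,z'\fC x_i$ now contradicts Lemma 1. \quad $\Delta$\\

\noindent\textbf{Proof of Lemma 3}. If $Q$ ends at a neighbor of $w'$, replace $C(w,w')$ by $Q$ in $C$. Now let $Q$ end at $q_i$, where $i\in F(w')$. Let $z$ be the first vertex of $Z_i$ with a neighbor $w''\in C(w,w']$, and let
$$
D=w\,Q\,R_i\,x_i\bC w''\,z\fC w.
$$
By the choice of $z$, no edge $e(y)$ with $y\in C(x_i,z)$ lies on $w\fC w''$. So all these edges belong to $D$, and Lemma 1 gives $\nu(Q)\leq|C(w,w'')|\leq|C(w,w')|$. \quad $\Delta$\\

\noindent\textbf{Proof of Lemma 4}. Let $z_a$ be the first neighbor of $v_1'$ in $Z_a$, and let $z_d$ be the first neighbor of $v_2$ in $Z_d$. Consider the path
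$$
\Pi=x_b\bC z_a\,v_1'\fC v_2\,z_d\fC v_1.
$$
If the links do not pair $a$ with $d$, choose $z_b\in Z_b\cap N(v_1)$ and $z_c\in Z_c\cap N(v_2')$, and take the two paths
$$
\Pi\,z_b\fC x_c,\qquad x_a\bC v_2'\,z_c\fC x_d.
$$
They join $x_b$ to $x_c$ and $x_a$ to $x_d$. If the links pair $a$ with $d$, choose $z_c\in Z_c\cap N(v_1)$ and $z_b\in Z_b\cap N(v_2')$, and take
$$
\Pi\,z_c\fC x_d,\qquad x_a\bC v_2'\,z_b\fC x_c.
$$
They join $x_b$ to $x_d$ and $x_a$ to $x_c$.

In both cases the two paths are disjoint, and they pair $x_a,x_b,x_c,x_d$ differently from $\widehat{Q}_1,\widehat{Q}_2$. So the four paths form a single cycle $D$. The vertices of $C$ missed by $D$ are those of $C(v_1,v_1')$, of $C(v_2,v_2')$ and of $Y=\bigcup_{i\in\{a,b,c,d\}}C(x_i,z_i)$.

Let $y\in Y\cap Z_i$. By Definition 3 and Lemma 2(c), the edge $e(y)$ lies on none of the four paths $x_j\fC z_j$. Suppose that it lies on $v_1\fC v_1'$. Both its ends are then marks, so $e(y)=v_1v_1'$ and $i\in F(v_1')$. Thus $i=a$, and $yv_1'\in E$ contradicts the choice of $z_a$. In the same way, the choice of $z_d$ shows that $e(y)$ is not on $v_2\fC v_2'$. Hence $e(y)\in E(D)$, and the result follows from Lemmas 1 and 2(c). \quad $\Delta$\\

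\noindent\textbf{Proof of Lemma 5}. Let $w_1,\dots,w_p$ be the marks. Put $h=|M|\geq k$ and $\theta=1-1/k$. We first show that
$$
\eta_m\geq\theta g_m\qquad(m=1,\dots,p-1). \eqno(1)
$$
Let $w\in C[w_m,w_{m+1})$ have a neighbor in $M$. Let $w'$ be the first vertex after $w$ which has a neighbor in $M$ or equals $w_{m+1}$. Start on $M$ at a neighbor of $w'$, or at some $q_i$ with $i\in F(w')$, and go around $M$ until all neighbors of $w$ have been met. Lemma 3, applied to the reverse of this path, gives $|C(w,w')|\geq|N(w)\cap V(M)|=h\mu(w)$. The sets $C(w,w')$ are disjoint subsets of $C(w_m,w_{m+1})$, and (1) follows.

Cut the sequence of marks at every junction with gap greater than $k/2$, and call the resulting parts \emph{clusters}. Any two labels have a link with at least $h/2+1$ vertices. So Lemma 2(b) gives, for each junction inside a cluster,
$$
\min F(w_m)\geq\max F(w_{m+1}). \eqno(2)
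$$

Let $A$ be a cluster, and let $L(A)$ be the union of the sets $F(w)$ with $w\in A$. Call a junction of $A$ \emph{strict} if its two label sets are disjoint. Call a pair $(w,i)$ \emph{idle} if $w\in A$, $i\in F(w)$ and $u_iw\notin E$. Let $g(A)$ be the sum of the gaps inside $A$, and let $\rho(A)$ be the number of strict junctions plus the number of idle pairs. Put
$$
\ell(A)=g(A)+\rho(A),\qquad \xi(A)=\sum_{w\in A}(f(w)-1)-\theta g(A).
$$
By (2), each label occurs at consecutive marks of $A$, and the two marks of a junction share at most one label. Therefore $\sum_{w\in A}(f(w)-1)=|L(A)|-1-\rho(A)$, and
$$
\xi(A)\leq|L(A)|-1-\theta\ell(A)\leq k-1. \eqno(3)
$$

Now let $A'$ be the cluster following $A$. Let $w$ be the last mark of $A$ and $w'$ the first mark of $A'$. Put
$$
\gamma=|C(w,w')|,\qquad J=L(A)\cap L(A'),\qquad s=|J|.
$$
The main step is the inequality
$$
\ell(A)+\ell(A')+2\gamma\geq k+s. \eqno(4)
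$$
Since $2\gamma\geq k+1$, we may assume that $s\geq2$. Put
$$
U_1=(F(w)\cap J)\cup\{\min L(A)\},\qquad U_2=(F(w')\cap J)\cup\{\max L(A')\},
$$
and $U=U_1\cup U_2$. Inequality (4) is the sum of the next two claims.\\

\textbf{Claim 1}. $2\gamma\geq k+|U|$.\\

Proof. By (2), we have $U_1\subseteq F(w)$ and $U_2\subseteq F(w')$. Moreover, $U_1$ is an initial segment and $U_2$ is a final segment of $U$ in the natural order. Partition $U$ into the nonempty sets among $U_1-U_2$, $U_2-U_1$ and the singletons of $U_1\cap U_2$. There are at least two classes, since $\min L(A)<\max L(A')$ and these two labels lie in different classes. If $i<j$ lie in different classes, then $i\in U_1$ and $j\in U_2$.

The vertices $q_i$ with $i\in U$ cut $M$ into $|U|$ arcs, with $h-|U|$ inner vertices in total. At least two of these arcs have their end labels in different classes. One of the two has at most $(h-|U|)/2$ inner vertices. The complementary arc is a link with at least $(h+|U|)/2$ vertices, and Lemma 2(b) gives the claim. \quad $\Delta$\\

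\textbf{Claim 2}. $\ell(A)+\ell(A')\geq s-|U|$.\\

Proof. For $i\in J$, let $\varphi(i)$ be the last mark of $A$ whose label set contains $i$, and let $\varphi'(i)$ be the first such mark of $A'$. By (2), both marks move weakly forward on $S$ as $i$ decreases. Divide the $s-1$ pairs $b<c$ of consecutive elements of $J$ into three types:\\

\textbf{(a1)} \quad $\varphi(b)\neq\varphi(c)$ or $\varphi'(b)\neq\varphi'(c)$;\\

\textbf{(a2)} \quad not (a1), and $\varphi(b)=w$ or $\varphi'(b)=w'$;\\

\textbf{(a3)} \quad all other pairs.\\

\noindent Both labels of a pair of type (a2) lie in $U$, so there are at most $|U|-1$ such pairs. It suffices to show that $\ell(A)+\ell(A')$ is at least the number of pairs of types (a1) and (a3).

Suppose that $\varphi(b)\neq\varphi(c)$, and consider the junction of $A$ starting at $\varphi(c)$. If it is strict or has a positive gap, charge the pair $b,c$ to this junction. Otherwise its marks are consecutive vertices of $S$ and share a label $i$. By (2) and the definition of $\varphi(c)$, we have $b\leq i<c$. The vertex $u_i$ is not adjacent to both marks, so there is an idle pair with label $i$, and we charge $b,c$ to it.

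If $\varphi(b)=\varphi(c)$ but $\varphi'(b)\neq\varphi'(c)$, do the same with the junction of $A'$ ending at $\varphi'(b)$; now $b<i\leq c$. No junction and no idle pair is charged twice. Thus the pairs of type (a1) are paid for by $\ell(A)+\ell(A')$, using at most one unit of each gap.

For type (a3), define a \emph{cell} to be a maximal set $I\subseteq J$ on which $\varphi$ and $\varphi'$ are both constant, provided that $|I|\geq2$, $\varphi(I)\neq w$ and $\varphi'(I)\neq w'$. The cells are disjoint intervals of $J$. List them as $I_1,\dots,I_r$ in decreasing order of their labels. There are $\sum_j(|I_j|-1)$ pairs of type (a3), and we may assume that $r\geq1$.

Each cell $I$ has two junctions: the junction $v_1,v_1'$ of $A$ with $v_1=\varphi(I)$, and the junction $v_2,v_2'$ of $A'$ with $v_2'=\varphi'(I)$. We show that their gaps $g,g'$ satisfy
$$
g+g'\geq\frac{k+|I|}{2}+1. \eqno(5)
$$
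All labels of $F(v_1')$ are smaller than those of $I$, and all labels of $F(v_2)$ are larger. Choose $a\in F(v_1')$ and $d\in F(v_2)$. Let $M_1,M_2$ be the two $(a,d)$-links, and put $B=\{q_i\,|\,i\in I\}$. We construct two systems, each consisting of two disjoint links.

Suppose first that $B$ meets both $M_1$ and $M_2$. The first system consists of the shortest subpath of $M_1$ containing $q_a$ and $B\cap V(M_1)$, and the shortest subpath of $M_2$ containing $q_d$ and $B\cap V(M_2)$. The second system is obtained by interchanging $a$ and $d$.

Otherwise let $B\subseteq V(M_1)$, say. The first system consists of $M_2$ and the shortest subpath of $M_1$ containing $B$. The second is obtained from $M_1$ by deleting the edges and inner vertices between two consecutive vertices of $B$.

In both cases every vertex of $M$ is covered by at least one system, and every vertex of $B\cup\{q_a,q_d\}$ by both. So one of the systems has at least $(h+|I|+2)/2$ vertices. Its four ends are $q_a$, $q_d$ and two vertices of $B$. Now Lemma 4 gives (5).

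Gaps inside clusters are at most $k/2$. Hence (5) implies $g,g'\geq|I|/2+1$. Let $\Gamma$ be the set of all junctions of cells. By the monotonicity of $\varphi$ and $\varphi'$, each $I_j$ with $j\geq2$ has a junction belonging to no earlier cell. Apply (5) to $I_1$, and the bound $|I_j|/2+1$ to one new junction of each later cell. After one unit is removed from each gap in $\Gamma$, the remaining total is at least
$$
\frac{k+|I_1|}{2}-1+\sum_{j=2}^r\frac{|I_j|}{2}\ \geq\ \sum_{j=1}^r|I_j|-1\ \geq\ \sum_{j=1}^r(|I_j|-1),
$$
where we used $\sum_j|I_j|\leq k$. This pays for the pairs of type (a3). \quad $\Delta$\\

So (4) holds. Since $|L(A)|+|L(A')|\leq k+s$ and $s\leq k$, it follows from (3) and (4) that
$$
\xi(A)+\xi(A')\leq k+s-2-\theta(k+s-2\gamma)=2\theta\gamma+\frac{k+s}{k}-2\leq2\theta\gamma. \eqno(6)
$$

Let $A_1,\dots,A_\tau$ be all the clusters in order, and let $\gamma_j$ be the gap between $A_j$ and $A_{j+1}$. By (1), (6) and (3), the excess of the scheme is at most
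$$
\sum_{j=1}^\tau\xi(A_j)-\theta\sum_{j=1}^{\tau-1}\gamma_j\leq\frac{\xi(A_1)+\xi(A_\tau)}{2}\leq k-1. \qquad\Delta
$$

\noindent\textbf{Proof of Lemma 6}. Here $V(M)=\{q_1,q_2,q_3,q_4\}$, in an arbitrary order along $M$. Call labels $i,j$ \emph{close} if $q_iq_j$ is an edge of $M$. Call a set of labels \emph{wide} if it contains two labels which are not close. Every set of at least three labels is wide, and every wide set contains the label of an end of $M$. We write sets of labels as words, so that $13$ means $\{1,3\}$.

Let $\varepsilon=1/2$ if both 1 and 2 are close to 4, and $\varepsilon=0$ otherwise. In the first case $34$ is wide. Define $\Psi(P)$ by the following table, and put $W(P)=\Psi(P)+|P|-1$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
P&1&2&3&4&12&13,\,14&23,\,24\\ \hline
\Psi(P)&1/2&1&3/2&2&\varepsilon&1/2&1\\
W(P)&1/2&1&3/2&2&1+\varepsilon&3/2&2
\end{array}
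$$
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
P&34&123&124,\,134,\,234&1234\\ \hline
\Psi(P)&1+\varepsilon&0&1/2&0\\
W(P)&2+\varepsilon&2&5/2&3
\end{array}
$$
Note that $W(P)\leq2$ if $P$ is not wide, and $W(P)\leq5/2$ if $P\neq1234$. Also, $\Psi(P)\geq1/2$ if $1\notin P$, and $\Psi(P)\geq1+\varepsilon$ if $P\subseteq34$.

Let $w_1,\dots,w_p$ be the scheme, and put $P_m=\{i\,|\,u_iw_m\in E\}\subseteq F(w_m)$. We shall prove that
$$
W(P_{m+1})-\eta_m\leq\Psi(P_m)\qquad(m=1,\dots,p-1). \eqno(7)
$$
Summing (7) shows that the excess is at most $W(P_1)-\Psi(P_p)\leq3$, as required.

Fix $m$, and write $P,P',g,\eta$ for $P_m,P_{m+1},g_m,\eta_m$. Let $w\in C[w_m,w_{m+1})$ have $\mu(w)>0$. Let $w'$ be the first vertex after $w$ which has $\mu(w')>0$ or equals $w_{m+1}$. By Lemma 3, $|C(w,w')|\geq1$, and $|C(w,w')|\geq3$ if $\mu(w)=1$. So $g-\eta$ is a multiple of $1/2$ not exceeding $(g+1)/4$.

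If $w'=w_{m+1}$, Lemma 3 gives more. We have $|C(w,w')|\geq|P'|$. If $P'$ is wide, then $|C(w,w')|\geq3$, and even $|C(w,w')|\geq4$ when $\mu(w)=1$. These remarks yield the following lower bounds for $\eta$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc}
&g=0&g=1&g=2&g=3&g\geq4\\ \hline
\mbox{any }P'&0&1/2&3/2&2&3\\
|P'|\geq2&0&1&3/2&2&3\\
P'\mbox{ wide}&0&1&2&5/2&3\\
P'=1234&0&1&2&3&3
\end{array}
$$
If $g\geq3$, then $W(P')\leq\eta$ and (7) holds. Let $g\leq2$.\\

\textbf{Case 1}. $\min P>\max P'$.\\

If $\max P'$ is 1, 2 or 3, then $W(P')$ is at most $1/2$, $1+\varepsilon$ or 2, respectively. In each case $\Psi(P)$ is at least the same number.\\

\textbf{Case 2}. $\min P=\max P'=i$.\\

Since $u_i$ is adjacent to both $w_m$ and $w_{m+1}$, we have $g\geq1$. If $i$ is 1, 2, 3 or 4, then $W(P')-\eta$ is at most 0, $1/2$, 1 or 2, respectively. Again $\Psi(P)$ is at least the same number.\\

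\textbf{Case 3}. $\min P<\max P'$.\\

By Lemma 2(b), we have $g=2$, and any labels $i\in P$ and $j\in P'$ with $i<j$ are close.

Let $P'=1234$. Then $1\notin P$, and $P$ does not contain both 2 and 3. So $\Psi(P)\geq1\geq W(P')-\eta$.

Let $P'\neq1234$. Then $W(P')-\eta\leq1/2$, and we are done if $1\notin P$. If $4\in P'$, then every label of $P-\{4\}$ is close to 4. So $P$ does not contain $123$, and $P=12$ forces $\varepsilon=1/2$. Hence $\Psi(P)\geq1/2$ again.

It remains to treat $1\in P$ and $P'\subseteq123$. If $P'$ contains both 2 and 3, then both are close to 1, so $P'$ is wide and $W(P')=2\leq\eta$. Otherwise $W(P')\leq3/2\leq\eta$. This proves (7). \quad $\Delta$\\

\noindent\textbf{Proof of Theorem 3}. Choose $M$ and $T$ as in Lemma 5 if $\overline{c}\geq k$, and as in Lemma 6 otherwise. We claim that
$$
\sum_{w\in S}(f(w)+\mu(w))\leq|S|+k. \eqno(8)
$$
This is clear if $f$ vanishes on $S$. Otherwise there is a scheme $w_1,\dots,w_p$ with excess at most $k-1$. The sum of $\mu$ over $C[w_m,w_{m+1})$ equals $|C[w_m,w_{m+1})|-1-\eta_m$, and $\mu\leq1$ on the rest of $S$. So the left side of (8) is at most
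$$
\sum_{m=1}^pf(w_m)+|S|-(p-1)-\sum_{m=1}^{p-1}\eta_m\leq|S|+1+(k-1).
$$
This proves (8). By cyclic symmetry, (8) holds for every $S_i$.

By Lemma 2(a) and (c), on $Z_i$ we have $\mu=0$, $f\leq1$ and $f(u_i)=0$. The sets $Z_i$ and $S_i$ partition $V(C)$. Therefore
$$
\sum_{w\in V(C)}(f(w)+\mu(w))\leq\sum_{i=1}^k(|Z_i|-1+|S_i|+k)=|C|+k(k-1).
$$
The sum of $f$ over $V(C)$ is $\sum_i|N(u_i)\cap V(C)|$, and the sum of $\mu$ is the average of $|N(v)\cap V(C)|$ over $v\in T$. Choose $v\in T$ with the fewest neighbors on $C$, and put $X=\{v,u_1,\dots,u_k\}$. The required inequality follows. By Lemma 2(a) and (c), the set $X$ is independent and no two of its vertices have a common neighbor in $G-C$. \quad $\Delta$\\

\noindent\textbf{Proof of Theorems 1 and 2}. Suppose that the conclusion fails, with $k=4$ in the case of Theorem 2. Take $X$ from Theorem 3. Each vertex of $G-C$ has at most one neighbor in $X$, and the vertex of $X$ in $G-C$ has none. Hence
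$$
\sigma_{k+1}\leq\sum_{x\in X}|N(x)|\leq|C|+k(k-1)+(n-|C|-1)<n+k(k-1),
$$
a contradiction. \quad $\Delta$

\end{document}
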